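\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ca}{\mathsf{a}}
\newcommand{\cb}{\mathsf{b}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On Sewn Tori and the Area Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mason and Tuite computed the period matrix of a genus two Riemann surface
obtained from two sewn tori or from one self-sewn torus. They showed that the
resulting maps to the Siegel half-space $\HH_2$ are holomorphic, equivariant,
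and invertible near a two-torus degeneration. We give a short proof of these
results. Both sewing schemes reduce to one linear equation, and the area theorem
shows that its matrix is a strict contraction on the whole sewing domain.
Equivariance comes from a change of homology basis. The degeneration of the
self-sewn torus is itself a sewing of two surfaces.
\end{abstract}

\section{Introduction}

A Riemann surface of genus two can be built from genus one data in two ways. In
the \emph{$\epsilon$-formalism} one joins tori of moduli $\tau_1,\tau_2$ by a neck
with parameter $\epsilon$. In the \emph{$\rho$-formalism} one attaches a handle
with parameter $\rho$ at the points $0,w$ of a torus of modulus $\tau$. Genus two
partition functions of vertex operator algebras are defined in these parameters
\cite{MT2}, so one needs to know how the period matrix $\Omega$ depends on them.
The main result of Mason and Tuite \cite{MT1} answers this question in three
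parts.
\begin{enumerate}
\item[(i)] In each formalism $\Omega$ is given by an explicit geometric series of
infinite matrices. The series converges throughout the sewing domain and defines
a holomorphic map, $F^\epsilon$ or $F^\rho$, into $\HH_2$.
\item[(ii)] These maps are equivariant under subgroups $G$ and $L$ of
$Sp(4,\ZZ)$ respectively.
\item[(iii)] Both maps are invertible on invariant neighborhoods of a two-torus
degeneration point, where they identify the two sets of parameters.
\end{enumerate}
The purpose of this paper is to give a simpler proof of all three parts.

The proof in \cite{MT1} develops the two formalisms separately. It starts from
Yamada's theorems \cite{Y} on the differentials of the sewn surface, including
their holomorphy in the sewing parameter, and deduces convergence from them.
Holomorphy in the other variables needs a further argument and Hartogs' theorem.
Part (ii) is proved by resumming necklace graphs, and part (iii) uses identities
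for the Catalan series. Hu and Norton \cite{HN}, following Grushevsky, Krichever
and Norton \cite{GKN}, later recovered Yamada's formulas for all types of node at
once, by an iteration involving only kernels on the unsewn surface. We share that
point of view. Their theorem, however, is for sufficiently small sewing
parameters, whereas (i) concerns the whole domain.

Our main tool is the area theorem. It shows that the matrix $R$ in the geometric
series satisfies
\begin{equation}\label{intro}
\|R\|\le \frac{|t|}{r_1r_2},
\end{equation}
where $t$ is the sewing parameter and $r_1,r_2$ are the radii of the sewing disks.
The right side is less than $1$ exactly when the sewing is defined. Inequalities
of this kind are well known. They go back to Gronwall and Grunsky (see \cite{P}),
Yamada proved one of Golusin type for the coefficients of the normalized
bidifferential \cite[Theorem 5]{Y}, and Grunsky operators in higher genus are
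studied in \cite{Sh,SS}. What we add is the observation that (\ref{intro}), proved
first and directly, replaces the analytic part of the earlier proof.

Section \ref{S2} fixes notation. In Section \ref{S3} we prove (\ref{intro}) and
deduce one period formula, valid for both formalisms in every genus (Theorem
\ref{Tsew}). Section \ref{S4} treats a pair of tori, where equivariance just says
that rescaling a torus does not change the sewn surface. Section \ref{S5} treats
the self-sewn torus and has two further simplifications. First, the covering space
on which $L$ acts is identified with a set of symmetric $2\times2$ matrices, so the
action needs no construction. Second, the degenerating surface is written as a
sewing of two tori with parameter $w$, so that Theorem \ref{Tsew} also controls
the limit $w\to0$. Section \ref{S6} compares the two parameterizations.

We assume only the classical facts stated in the text, and no result of
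\cite{MT1} or \cite{Y}. One point about the statement should be noted. The
construction in \cite{MT1} requires each sewing disk to embed in the torus, but
the displayed definition of the $\rho$-domain there omits this condition. We
retain it, and show in the Appendix that (i) is false without it.

\section{Notation for Elliptic Functions}\label{S2}

We follow the conventions of \cite{MT1}. For $\tau\in\HH_1$ put
$q=e^{2\pi i\tau}$ and $\Lambda_\tau=2\pi i(\ZZ\tau+\ZZ)$, and let $m_\tau$ be the
length of a shortest nonzero vector of $\Lambda_\tau$. Set $E_k=0$ for odd $k$, and
\[
E_k(\tau)=-\frac{B_k}{k!}+\frac{2}{(k-1)!}\sum_{n\ge1}\sigma_{k-1}(n)q^n
\]
for even $k\ge2$. The elliptic prime form $K(\tau,z)$ is the odd Jacobi theta
function, normalized so that near $z=0$
\[
K(\tau,z)=z\exp\Big(-\sum_{k\ge2}E_k(\tau)\frac{z^k}{k}\Big).
\]
It is entire in $z$ and vanishes exactly on $\Lambda_\tau$. Define
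$P_1=\partial_z\log K$, and define $P_k$ by
$P_1(\tau,z-x)=\sum_{k\ge1}P_k(\tau,z)x^{k-1}$. Then $P_k$ is elliptic for
$k\ge2$. Taylor expansion gives
\begin{equation}\label{P2}
\begin{split}
P_2(\tau,x-y)&=\frac1{(x-y)^2}+\sum_{k,l\ge1}C(k,l,\tau)x^{k-1}y^{l-1},\\
P_2(\tau,w+x-y)&=\sum_{k,l\ge1}D(k,l,\tau,w)x^{k-1}y^{l-1},
\end{split}
\end{equation}
where, with $c_{kl}=(-1)^{k+1}(k+l-1)!/((k-1)!\,(l-1)!)$,
\[
C(k,l,\tau)=c_{kl}E_{k+l}(\tau),\qquad D(k,l,\tau,w)=c_{kl}P_{k+l}(\tau,w).
\]

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,\ZZ)$
we have $\Lambda_{\gamma\tau}=\Lambda_\tau/(c\tau+d)$, and so
$m_{\gamma\tau}=m_\tau/|c\tau+d|$. The function $K^2$ is a weak Jacobi form of
weight $-2$ and index $1$ \cite{EZ}:
\begin{align}
K\Big(\gamma\tau,\frac z{c\tau+d}\Big)^2
&=\exp\Big(\frac{cz^2}{2\pi i(c\tau+d)}\Big)\frac{K(\tau,z)^2}{(c\tau+d)^2},
\label{Kmod}\\
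K(\tau,z+2\pi i(a\tau+b))^2&=e^{-2\pi ia^2\tau-2az}K(\tau,z)^2
\qquad(a,b\in\ZZ).\label{Kell}
\end{align}
In particular $P_1(\tau,z+2\pi i(a\tau+b))=P_1(\tau,z)-a$.

\section{A Single Formalism for Both Sewing Schemes}\label{S3}

\subsection{Normalized Differentials}

We recall some classical facts \cite{FK,F,Mu}. Let $S$ be a compact Riemann
surface of genus $g$ with canonical homology basis $\ca_i,\cb_i$. A holomorphic
$1$-form is determined by its $\ca$-periods, and there are such forms $\nu_j$ with
$\oint_{\ca_i}\nu_j=2\pi i\delta_{ij}$. The period matrix
$\Omega_{ij}=\frac1{2\pi i}\oint_{\cb_i}\nu_j$ lies in $\HH_g$. The change of basis
$\cb'=A\cb+B\ca$, $\ca'=C\cb+D\ca$ replaces it by
\begin{equation}\label{Sp}
\gamma.\Omega=(A\Omega+B)(C\Omega+D)^{-1},\qquad
\gamma=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in Sp(2g,\ZZ).
\end{equation}
This action on $\HH_g$ is properly discontinuous.

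There is a symmetric bidifferential $\omega(x,y)$, whose only singularity is
$dx\,dy/(x-y)^2$ on the diagonal, such that
\begin{equation}\label{omega}
\oint_{\ca_i}\omega(\cdot,y)=0,\qquad \oint_{\cb_i}\omega(\cdot,y)=\nu_i(y).
\end{equation}
It equals $\partial_x\partial_y\log K_S(x,y)\,dx\,dy$, where the prime form $K_S$
is antisymmetric and $K_S(x,y)=x-y+O((x-y)^3)$ in any local coordinate. On
$\CC/\Lambda_\tau$ we take $\ca_1,\cb_1$ to be the periods $2\pi i,2\pi i\tau$.
Then $\nu_1=dz$, $\omega=P_2(\tau,x-y)dx\,dy$ and $K_S=K(\tau,x-y)$.

\subsection{The Sewn Surface and the Moment Matrix}

Now allow $S$ to have one or two components, with genera adding up to $g$. We put
$\omega(x,y)=0$ for $x,y$ on different components. Let $z_1,z_2$ be coordinates
centered at points $p_1,p_2$ and defined near disjoint closed disks $|z_a|\le r_a$,
one on each component if there are two. For $0<|t|<r_1r_2$, remove the smaller
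disks $|z_1|\le|t|/r_2$ and $|z_2|\le|t|/r_1$ to obtain $\hat S$. Identifying the two
remaining annuli by
\begin{equation}\label{sew}
z_1z_2=t
\end{equation}
gives a compact connected surface $X$.

If $S$ has two components, we choose its cycles $\ca_i,\cb_i$ away from the disks.
They form a canonical basis for $X$. We put $\theta_i=\nu_i$ and let $Z$ be the
period matrix of $S$.

If $S$ is connected, we also choose a simple arc $\sigma$ from $p_1$ to $p_2$ which
meets each disk in a radius. Every homotopy class of paths from $p_1$ to $p_2$
contains one, as is seen by dragging the second disk around $S$ by an isotopy. The
disks and $\sigma$ lie in a topological disk, and we choose $\ca_i,\cb_i$ outside
it. The basis for $X$ is completed by an anticlockwise circle $\ca_{g+1}$ about
$p_2$ and a path $\cb_{g+1}$ which follows $\sigma$ between two identified points.
The latter is determined up to multiples of $\ca_{g+1}$. To the forms
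$\theta_i=\nu_i$ $(i\le g)$ we add
\[
\theta_{g+1}(x)=\int_\sigma\omega(x,\cdot)=d_x\log\frac{K_S(x,p_2)}{K_S(x,p_1)} .
\]
It has residue $(-1)^a$ at $p_a$. By (\ref{omega}), for $i\le g$ its $\ca_i$-period
is zero and its $\cb_i$-period is $\int_\sigma\nu_i$. We enlarge the period matrix
of $S$ to a symmetric matrix $Z$ by
\begin{equation}\label{Z}
2\pi iZ_{i,g+1}=\int_\sigma\nu_i,\qquad
2\pi iZ_{g+1,g+1}=\log\frac{-t}{K_S(p_2,p_1)^2},
\end{equation}
where $K_S$ is continued along $\sigma$ and evaluated in the coordinates $z_a$.

From here on the two cases are treated together. Fix a square root of $t$. Expand
a holomorphic form $\phi$ on the two annuli as
\begin{equation}\label{Laurent}
\phi=\Big(\phi^0_a+\sum_{k\ge1}\sqrt k\,\big[\phi^-_a(k)\,t^{k/2}z_a^{-k}
+\phi^+_a(k)\,t^{-k/2}z_a^{k}\big]\Big)\frac{dz_a}{z_a},
\end{equation}
and regard $\phi^\pm$ as row vectors indexed by pairs $(a,k)$. Let $J$ be the
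matrix which exchanges $a=1$ and $a=2$. If $\phi$ comes from a form on $X$, then
(\ref{sew}) gives
\begin{equation}\label{match}
\phi^-=-\phi^+J.
\end{equation}

Let $e_{a,k}(x)$ be $t^{k/2}/\sqrt k$ times the coefficient of $y^{k-1}dy$ in
$\omega(x,y)$, where $y$ is the coordinate $z_a$. This form has zero $\ca$-periods
and a single pole, with principal part $\sqrt k\,t^{k/2}z_a^{-k-1}dz_a$. Thus
$e_{a,k}^-$ is the unit vector with index $(a,k)$. Let $M$ be the matrix with rows
$e_{a,k}^+$, let $V$ be the matrix with rows $V_i=\theta_i^+$, and put
\[
R=-JM .
\]
Explicitly, $M_{ab}(k,l)$ is $t^{(k+l)/2}/\sqrt{kl}$ times the coefficient of
$x^{k-1}y^{l-1}dx\,dy$ in the regular part of $\omega$ at $(p_a,p_b)$. In
particular $M$ is symmetric.

Rescaling $(z_1,z_2)$ to $(sz_1,z_2/s)$ does not change $X$ or $Z$. It replaces
$M,V$ by $\Delta M\Delta,V\Delta$, where $\Delta$ is diagonal and
$\Delta J\Delta=J$. Hence it conjugates $R$ by $\Delta$, and does not change
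$VR^nJV^T$ or $\Tr R^n$. We may therefore assume that $r_1=r_2=r$, and we put
\[
\lambda=|t|/r^2<1 .
\]
Norms refer to square-summable sequences, after this rescaling.

\begin{lemma}\label{Larea}
We have $M=TM_0T$, where $T=\diag(\lambda^{k/2})$ and $\|M_0\|\le1$. Hence
$\|R\|\le\lambda$ and $|R_{ab}(k,l)|\le\lambda^{(k+l)/2}$.
\end{lemma}

\noindent\textbf{Proof.} Let $\xi$ be a finitely supported row vector and put
$\eta=\sum\xi_a(k)e_{a,k}$, so that $\eta^-=\xi$ and $\eta^+=\xi M$. Let $S^\circ$
be the complement of the disks $|z_a|<r$, cut open along the cycles $\ca_i,\cb_i$
$(i\le g)$. Since $\eta$ has no residues, $\eta=dh$ on $S^\circ$, and
\[
0\le\frac i2\int_{S^\circ}\eta\wedge\bar\eta
=\frac i2\oint_{\partial S^\circ}h\,d\bar h .
\]
As in Riemann's bilinear relations, the cuts contribute
$\frac i2\sum_j(\oint_{\ca_j}\eta\oint_{\cb_j}\bar\eta
-\oint_{\cb_j}\eta\oint_{\ca_j}\bar\eta)$. This is zero because the $\ca$-periods
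vanish. A clockwise circle $|z|=r$ on which $h=\sum h_nz^n$ contributes
$-\pi\sum n|h_n|^2r^{2n}$. Reading off $h_n$ from (\ref{Laurent}), we obtain
\[
0\le\sum_{a,k}\Big(\lambda^k|\xi_a(k)|^2-\lambda^{-k}|(\xi M)_a(k)|^2\Big).
\]
That is, $\|\xi MT^{-1}\|\le\|\xi T\|$, as required. $\qed$

\subsection{The Period Matrix of the Sewn Surface}

\begin{theorem}\label{Tsew}
For $0<|t|<r_1r_2$ the series $(I-R)^{-1}=\sum_{n\ge0}R^n$ converges, and the
period matrix $\Omega$ of $X$ is given by
\begin{equation}\label{main}
2\pi i\,\Omega=2\pi i\,Z-V(I-R)^{-1}JV^T .
\end{equation}
If $S$ is connected, the branches of the logarithm in (\ref{Z}) correspond to the
choices of $\cb_{g+1}$.
\end{theorem}

\noindent\textbf{Proof.} Convergence follows from Lemma \ref{Larea}. Let $\phi$ be
the $i$th normalized holomorphic form of $X$, viewed on $\hat S$. We claim that
\begin{equation}\label{expand}
\phi=\theta_i+\sum_{a,k}\phi_a^-(k)\,e_{a,k}.
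\end{equation}
For $\lambda r<s<s'<r$, Cauchy's estimates give $t^{k/2}\phi_a^-(k)=O(s^k)$, and
$t^{-k/2}e_{a,k}=O(s'^{-k})$ on compact sets outside the disk $|z_a|\le s'$. So the
sum converges locally uniformly on $\hat S$. The forms $\phi$ and $\theta_i$ have
the same $\ca$-periods and the same period around each disk. The difference of the
two sides of (\ref{expand}) therefore contains no negative powers of $z_a$, and
extends to a holomorphic form on $S$ with zero $\ca$-periods. This proves the
claim.

From (\ref{expand}) and (\ref{match}) we get
\[
\phi^+=V_i+\phi^-M=V_i+\phi^+R .
\]
The entries of $\phi^+$ and $V_i$ are $O(\lambda^{k/2})$ by Cauchy's estimate on
$|z_a|=r$, so both vectors are square-summable. Hence
\begin{equation}\label{solve}
\phi^-=-V_i(I-R)^{-1}J .
\end{equation}
For $j\le g$ we have $\oint_{\cb_j}\theta_i=2\pi iZ_{ij}$, and
$\oint_{\cb_j}e_{a,k}=V_j(a,k)$ by (\ref{omega}). Integrating (\ref{expand}) over
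$\cb_j$ thus gives the $(i,j)$ entry of (\ref{main}). Both sides of (\ref{main}) are
symmetric, since $(I-R)^{-1}J=(J+M)^{-1}$. It remains to treat $i=j=g+1$ for
connected $S$.

Continue a primitive of a form $\psi$ along $\cb_{g+1}$, and write it on the $a$th
annulus as
\[
\psi_a^0\log z_a+c_a+(\text{Laurent series without constant term}),
\]
with fixed branches of $\log z_a$. Put $\langle\psi\rangle=c_2-c_1$. As $c_a$ is a
mean value over a circle, this functional can be applied to (\ref{expand}) term by
term. For $\psi=\phi$ the two Laurent series agree at identified points, and
$\phi_a^0=(-1)^a$, so
\[
\oint_{\cb_{g+1}}\phi=\log z_1+\log z_2+\langle\phi\rangle
=\log t+\langle\phi\rangle .
\]
The primitive $\log(K_S(x,p_2)/K_S(x,p_1))$ gives
$\langle\theta_{g+1}\rangle=-\log(-K_S(p_2,p_1)^2)$.

A primitive of $e_{a,k}(x)$ is $t^{k/2}/\sqrt k$ times the coefficient of $y^{k-1}$
in $\partial_y\log K_S(x,y)$. Its constant term at $p_b$ is found by setting
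$x=p_b$. When $b=a$ we first discard the term $1/(y-x)$, which contributes only
negative powers of $x$. Thus $\langle e_{a,k}\rangle$ is the same weighted
coefficient of the regular part of
\[
d_y\log\frac{K_S(p_2,y)}{K_S(p_1,y)}=\theta_{g+1}(y),
\]
that is, $\langle e_{a,k}\rangle=V_{g+1}(a,k)$. Altogether
\[
\oint_{\cb_{g+1}}\phi=2\pi iZ_{g+1,g+1}+\phi^-V_{g+1}^T ,
\]
and (\ref{solve}) gives the last entry of (\ref{main}). Adding $\ca_{g+1}$ to
$\cb_{g+1}$ adds $2\pi i$ to the logarithm. $\qed$

\begin{corollary}\label{Chol}
Let the sewing data depend on complex parameters, with $r_1,r_2$ fixed. Suppose
that near the closed disks the regular parts of $\omega$ and $\theta_i$ are jointly
holomorphic in the coordinates and the parameters. Then $\Omega-Z$ is jointly
holomorphic in the parameters and $t$ for $|t|<r_1r_2$, and vanishes at $t=0$.
\end{corollary}

\noindent\textbf{Proof.} Write out an entry of $VR^nJV^T$ as a sum over indices.
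Each index $k$ occurs twice and contributes $t^k$, so each summand is holomorphic
and vanishes at $t=0$. Locally uniformly we have
$|R_{ab}(k,l)|\le\lambda^{(k+l)/2}$ and $V_i(a,k)=O(\lambda^{k/2})$, so the sum is
holomorphic. It is $O(\lambda^n)$ because $\|R\|\le\lambda$. Hence the sum over $n$
also converges locally uniformly. $\qed$

\begin{remark}
The other sewing data in \cite{MT1} come from the same argument. The summands just
used are the necklace weights. Replacing $\phi,\theta_i$ in (\ref{expand}) by
$\omega_X(\cdot,y),\omega(\cdot,y)$, with $x,y$ outside the disks, gives the
normalized bidifferential of $X$:
\[
\omega_X(x,y)=\omega(x,y)-e(x)(I-R)^{-1}Je(y)^T,\qquad e=(e_{a,k}).
\]
By Lemma \ref{Larea} the trace norm of $R$ is at most $\Tr T^2$, so
$|\Tr R^n|\le2\lambda^n/(1-\lambda)$. Therefore
$\det(I-R)=\exp(-\sum_{n\ge1}\frac1n\Tr R^n)$ is holomorphic and nowhere zero in the
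setting of Corollary \ref{Chol}.
\end{remark}

\section{Genus Two Surfaces from a Pair of Tori}\label{S4}

\subsection{The Period Map $F^\epsilon$}

Sew $\CC/\Lambda_{\tau_1}$ to $\CC/\Lambda_{\tau_2}$, using the flat coordinates at
the origins and $t=\epsilon$. Any radii $r_a<\frac12m_{\tau_a}$ are allowed, so the
sewing domain is
\[
\DD^\epsilon=\{(\tau_1,\tau_2,\epsilon)\in\HH_1\times\HH_1\times\CC:\
|\epsilon|<\tfrac14m_{\tau_1}m_{\tau_2}\}.
\]
At $\epsilon=0$ we set $\Omega=\diag(\tau_1,\tau_2)$.

\begin{theorem}\label{Teps}
The period matrix is a holomorphic map $F^\epsilon:\DD^\epsilon\to\HH_2$. With
$A_a(k,l)=\epsilon^{(k+l)/2}C(k,l,\tau_a)/\sqrt{kl}$, it is given by
\begin{align*}
2\pi i\Omega_{11}&=2\pi i\tau_1+\epsilon\,\big(A_2(I-A_1A_2)^{-1}\big)(1,1),\\
2\pi i\Omega_{22}&=2\pi i\tau_2+\epsilon\,\big(A_1(I-A_2A_1)^{-1}\big)(1,1),\\
2\pi i\Omega_{12}&=-\epsilon\,(I-A_1A_2)^{-1}(1,1).
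\end{align*}
The inverses are geometric series which converge throughout $\DD^\epsilon$.
\end{theorem}

\noindent\textbf{Proof.} Here $Z=\diag(\tau_1,\tau_2)$, the row $V_a$ is
$\epsilon^{1/2}$ times the unit vector with index $(a,1)$, and $M=\diag(A_1,A_2)$ by
(\ref{P2}). Separating even and odd powers of $R$ gives
\begin{equation}\label{block}
(I-R)^{-1}J=\begin{pmatrix}-A_2(I-A_1A_2)^{-1}&(I-A_2A_1)^{-1}\\
(I-A_1A_2)^{-1}&-A_1(I-A_2A_1)^{-1}\end{pmatrix}.
\end{equation}
Now apply Theorem \ref{Tsew} and Corollary \ref{Chol}. The radii can be kept fixed
locally because $m_\tau$ is continuous. $\qed$

\subsection{Equivariance under $G$}

For $a=1,2$ let $\Gamma_a\subset Sp(4,\ZZ)$ be the copy of $SL(2,\ZZ)$ which acts on
$(\cb_a,\ca_a)$ and fixes the other two cycles. Let $\iota$ exchange the two pairs
of cycles, and put $G=(\Gamma_1\times\Gamma_2)\rtimes\langle\iota\rangle$. This
group acts on $\DD^\epsilon$: the involution exchanges $\tau_1$ and $\tau_2$, an
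element $\gamma\in\Gamma_1$ acts by
\[
\gamma.(\tau_1,\tau_2,\epsilon)
=\Big(\gamma\tau_1,\tau_2,\frac{\epsilon}{c\tau_1+d}\Big),
\]
and $\Gamma_2$ acts in the same way through $\tau_2$.

\begin{theorem}\label{TG}
$F^\epsilon$ is $G$-equivariant.
\end{theorem}

\noindent\textbf{Proof.} By continuity we may take $x\in\DD^\epsilon$ with
$\epsilon\ne0$. For $\gamma\in\Gamma_1$, use the map $z_1\mapsto z_1/(c\tau_1+d)$ on
the first torus and the identity on the second. This respects (\ref{sew}), so it is
an isomorphism between the surfaces sewn from $x$ and from $\gamma.x$. The cycles
$\cb_1,\ca_1$ of the latter pull back to $a\cb_1+b\ca_1$ and $c\cb_1+d\ca_1$, and
the other two cycles are unchanged. By (\ref{Sp}),
$F^\epsilon(\gamma.x)=\gamma.F^\epsilon(x)$. The involution $\iota$ merely relabels
the tori, and together with $\Gamma_1$ it generates $G$. $\qed$

\subsection{Local Invertibility at $\epsilon=0$}

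The following standard argument is also the one used in \cite{MT1}.

\begin{lemma}\label{Linv}
Let a subgroup $\Gamma\subset Sp(4,\ZZ)$ act holomorphically on an open set
$\DD\subset\CC^3$, and let $F:\DD\to\HH_2$ be holomorphic and equivariant. Suppose
that $F$ has nonzero Jacobian at $x$ and is injective on the orbit $\Gamma x$. Then
$F$ maps a $\Gamma$-invariant open neighborhood of $x$ biholomorphically onto its
image.
\end{lemma}

\noindent\textbf{Proof.} The points $x$ and $F(x)$ have the same stabilizer
$\Gamma_x$. By proper discontinuity it is finite, and $F(x)$ has a neighborhood $W$
with $\gamma W\cap W=\emptyset$ for $\gamma\in\Gamma\setminus\Gamma_x$. Choose a
$\Gamma_x$-invariant open neighborhood $U$ of $x$ which $F$ maps biholomorphically
onto an open subset of $W$. If $F(\gamma u)=F(u')$ with $u,u'\in U$, then
$\gamma\in\Gamma_x$. So $\gamma u\in U$, and $\gamma u=u'$. Thus $F$ is injective on
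$\Gamma U$. $\qed$

\begin{proposition}\label{Peps}
Every point $(\tau_1,\tau_2,0)$ has a $G$-invariant open neighborhood in
$\DD^\epsilon$ which $F^\epsilon$ maps biholomorphically onto its image.
\end{proposition}

\noindent\textbf{Proof.} By Theorem \ref{Teps},
$(\Omega_{11},\Omega_{22},\Omega_{12})=(\tau_1,\tau_2,-\epsilon/2\pi i)
+O(\epsilon^2)$. So the Jacobian is nonzero at $\epsilon=0$, and $F^\epsilon$ is
injective on the invariant set $\epsilon=0$. Apply Lemma \ref{Linv}. $\qed$

\section{Genus Two Surfaces from a Self-Sewn Torus}\label{S5}

\subsection{The Period Map $F^\rho$}

Take $S=\CC/\Lambda_\tau$, $z_1=z$, $z_2=z-w$ and $t=\rho$, and let $\sigma$ lift to
a path from $0$ to $w\in\CC$. The disks are embedded if $2r_a<m_\tau$, and disjoint
if $r_1+r_2<\dist(w,\Lambda_\tau)$. Such radii with $0<|\rho|<r_1r_2$ exist exactly on
\begin{equation}\label{Drho}
\DD^\rho=\{(\tau,w,\rho):\ 0<2|\rho|^{1/2}<\min(m_\tau,\dist(w,\Lambda_\tau))\}.
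\end{equation}
The logarithm in (\ref{Z}) is single-valued on the infinite cyclic cover
\[
\hat\DD^\rho=\{(\tau,w,\rho,\ell)\in\DD^\rho\times\CC:\
e^\ell=-\rho/K(\tau,w)^2\}.
\]

\begin{theorem}\label{Trho}
The period matrix is a holomorphic map $F^\rho:\hat\DD^\rho\to\HH_2$, given by
\begin{align*}
2\pi i\Omega_{11}&=2\pi i\tau-\alpha(I-R)^{-1}J\alpha^T,\\
2\pi i\Omega_{12}&=w-\beta(I-R)^{-1}J\alpha^T,\\
2\pi i\Omega_{22}&=\ell-\beta(I-R)^{-1}J\beta^T .
\end{align*}
Here $(I-R)^{-1}=\sum R^n$ converges throughout $\DD^\rho$, and
\begin{gather*}
R(k,l)=-\frac{\rho^{(k+l)/2}}{\sqrt{kl}}
\begin{pmatrix}D(k,l,\tau,w)&C(k,l,\tau)\\C(k,l,\tau)&D(l,k,\tau,w)\end{pmatrix},\\
\alpha(k)=\rho^{1/2}\delta_{k1}\,[1,1],\qquad
\beta(k)=\frac{\rho^{k/2}}{\sqrt k}\big(P_k(\tau,w)-E_k(\tau)\big)\,[-1,(-1)^k].
\end{gather*}
\end{theorem}

\noindent\textbf{Proof.} The matrix $R=-JM$ is read off from (\ref{P2}). Expanding
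$\theta_1=dz$ and $\theta_2=(P_1(\tau,z-w)-P_1(\tau,z))dz$ at $0$ and $w$ gives
$V_1=\alpha$ and $V_2=\beta$. By (\ref{Z}),
\begin{equation}\label{Zrho}
Z=\begin{pmatrix}\tau&w/2\pi i\\w/2\pi i&\ell/2\pi i\end{pmatrix}.
\end{equation}
Apply Theorem \ref{Tsew} and Corollary \ref{Chol}. $\qed$

\subsection{Equivariance under $L$}

Let $L\subset Sp(4,\ZZ)$ be generated by $\Gamma_1$ and the Heisenberg group of
matrices
\[
\mu(a,b,c)=\begin{pmatrix}1&0&0&b\\a&1&b&c\\0&0&1&-a\\0&0&0&1\end{pmatrix},
\qquad a,b,c\in\ZZ .
\]
Since $\rho=-K(\tau,w)^2e^\ell$, a point of $\hat\DD^\rho$ is determined by its
matrix (\ref{Zrho}), and we identify the two. Formula (\ref{Sp}) defines an action
of $L$ on all symmetric matrices $Z$ with $Z_{11}\in\HH_1$. For
$\gamma\in\Gamma_1$ and $\mu=\mu(a,b,c)$ it reads
\begin{align*}
\gamma.(\tau,w,\ell)&=\Big(\gamma\tau,\ \frac w{c\tau+d},\
\ell-\frac{cw^2}{2\pi i(c\tau+d)}\Big),\\
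\mu.(\tau,w,\ell)&=\big(\tau,\ w+2\pi i(a\tau+b),\
\ell+2\pi ia^2\tau+2aw+2\pi i(ab+c)\big).
\end{align*}
By (\ref{Kmod}) and (\ref{Kell}), $\gamma$ sends $\rho$ to $\rho/(c\tau+d)^2$ and
$\mu$ fixes $\rho$. Hence $L$ preserves $\hat\DD^\rho$. These are the
transformation rules of \cite[Section 6.3]{MT1}.

\begin{theorem}\label{TL}
$F^\rho:\hat\DD^\rho\to\HH_2$ is $L$-equivariant.
\end{theorem}

\noindent\textbf{Proof.} The element $\mu$ acts by $Z\mapsto QZQ^T+\text{constant}$,
where $Q=\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)$. It fixes $R$
and $\alpha$, and the quasi-periodicity of $P_1$ gives
$\beta\mapsto\beta+a\alpha$. Thus $V\mapsto QV$, and (\ref{main}) yields
\[
F^\rho(\mu.Z)=\mu.Z+Q\,(F^\rho(Z)-Z)\,Q^T=\mu.F^\rho(Z).
\]

For $\gamma\in\Gamma_1$, the map $z\mapsto z/(c\tau+d)$ is an isomorphism between
the surfaces sewn from $Z$ and from $\gamma.Z$, and we may use it to transport the
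disks and $\sigma$. Their complement has the same first homology as the torus, so
$\cb_1,\ca_1$ change by $\gamma$ as in Theorem \ref{TG}. The cycle $\ca_2$ is
preserved, and $\cb_2$ is preserved up to a multiple of $\ca_2$. Hence
\[
F^\rho(\gamma.Z)-\gamma.F^\rho(Z)=\diag(0,n),\qquad n\in\ZZ .
\]
Replace $\ell$ by $\ell-s$ and let $s\to+\infty$, so that $\rho\to0$ within
$\DD^\rho$. By continuity $n$ does not change. By Corollary \ref{Chol}, both
$F^\rho(\gamma.Z)-\gamma.Z$ and $F^\rho(Z)-Z$ tend to zero. So does
$\gamma.F^\rho(Z)-\gamma.Z$, because $\gamma$ commutes with translations of the
$(2,2)$ entry. Therefore $n=0$. $\qed$

\subsection{Local Invertibility at the Two-Torus Degeneration}

The degeneration in question is $w\to0$ with $\chi=-\rho/w^2$ fixed. Let $B$ be any
open disk in $0<|\chi|<\frac14$, choose a branch of $\log\chi$ on it, and put
\[
\DD^\chi_B=\{(\tau,w,\chi)\in\HH_1\times\CC\times B:\ |w|<\tfrac12m_\tau\}.
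\]
The group $\Gamma_1$ acts on this set by
$\gamma.(\tau,w,\chi)=(\gamma\tau,w/(c\tau+d),\chi)$. For $w\ne0$ set
\[
\rho=-\chi w^2,\qquad \ell=\log\chi-2\log(K(\tau,w)/w),
\]
where the last logarithm vanishes at $w=0$. This defines a point of
$\hat\DD^\rho$, since $2|\rho|^{1/2}<|w|=\dist(w,\Lambda_\tau)<m_\tau$. Let
$F^\chi(\tau,w,\chi)$ be its image under $F^\rho$. By (\ref{Kmod}) and Theorem
\ref{TL}, $F^\chi$ is $\Gamma_1$-equivariant.

Let $\delta=\sqrt{1-4\chi}$, with $\operatorname{Re}\delta>0$. The Catalan series is
\[
f(\chi)=\frac{1-\delta}{1+\delta}=\chi+2\chi^2+5\chi^3+\cdots,
\qquad\text{with}\quad\chi=\frac f{(1+f)^2}.
\]

\begin{proposition}\label{Pdeg}
$F^\chi$ extends to a holomorphic map $\DD^\chi_B\to\HH_2$. For a suitable branch
of $\log f$ on $B$,
\[
2\pi i\,F^\chi(\tau,w,\chi)=
\begin{pmatrix}2\pi i\tau&\delta w\\ \delta w&\log f(\chi)\end{pmatrix}+O(w^2).
\]
\end{proposition}

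\noindent\textbf{Proof.} In the coordinate $\zeta=z/w$ the sewing relation is
$\zeta(\zeta'-1)=-\chi$. The disks are centered at $0$ and $1$, and we give them a
radius between $|\chi|^{1/2}$ and $\frac12$. Let $S_\chi$ be the torus obtained by
performing this sewing on the $\zeta$-sphere.

As in \cite{MT1}, we uniformize $S_\chi$ by a M\"obius transformation. The gluing
map $\zeta'=1-\chi/\zeta$ has fixed points $\zeta_\pm=(1\pm\delta)/2$. Since
$|\zeta_-|=|\zeta_+-1|<|\chi|^{1/2}$, they lie in the first and second disks
respectively for the signs $-$ and $+$. They avoid the annuli, because the gluing
map carries one annulus onto the other. The gluing map multiplies
$(\zeta-\zeta_+)/(\zeta-\zeta_-)$ by $\zeta_-/\zeta_+=f$. Hence, in the coordinate
$y=1/(\zeta-\frac12)$ at infinity,
\[
u=\log\frac{\zeta-\zeta_+}{\zeta-\zeta_-}
=\log\frac{1-\delta y/2}{1+\delta y/2}
=-\delta y-\frac{\delta^3y^3}{12}-\cdots
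\]
identifies $S_\chi$ with $\CC/\Lambda_{\tau'}$, where $2\pi i\tau'=\log f$. The
normalized forms of $S_\chi$ are $du$ and $P_2(\tau',u-u')du\,du'$. They depend
holomorphically on $\chi$.

Now use the coordinate $x=z-w/2$ on $\CC/\Lambda_\tau$. Then
\[
xy=w .
\]
The disk $|y|\le1$ misses the handle of $S_\chi$. So \emph{the self-sewn torus is
obtained by sewing $\CC/\Lambda_\tau$ to $S_\chi$ with parameter $t=w$}, using radii
$|w|<r_1<\frac12m_\tau$ and $r_2=1$. By translation invariance, the data on
$\CC/\Lambda_\tau$ in the coordinate $x$ do not depend on $w$.

Take $\sigma$ to be the straight segment. The two descriptions then give the same
homology basis, up to adding a multiple of $\ca_2$ to $\cb_2$. So their period
matrices differ by an integer in the $(2,2)$ entry. This integer is constant by
continuity, and we absorb it into the branch of $\log f$.

Apply Theorem \ref{Tsew} and Corollary \ref{Chol} to the new description. They give
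the holomorphic extension to $w=0$, with $Z=\diag(\tau,\tau')$. The only nonzero
entries of $V$ with $k=1$ are $V_1(1,1)=w^{1/2}$ and $V_2(2,1)=-\delta w^{1/2}$.
The term linear in $w$ in (\ref{main}) comes from $-VJV^T$, and is as stated.
$\qed$

\begin{remark}
The finer expansion in \cite{MT1} also follows. Since $u$ is odd in $y$, only odd
indices $k$ contribute. The two blocks of $M$ have $(1,1)$ entries $wE_2(\tau)$ and
$w\delta^2H$, where $H=\frac1{12}+E_2(\tau')$. So (\ref{block}) gives
\begin{align*}
2\pi i\Omega_{11}&=2\pi i\tau+\delta^2Hw^2+O(w^4),\\
2\pi i\Omega_{12}&=\delta w\,\big(1+\delta^2HE_2(\tau)w^2+O(w^4)\big),\\
2\pi i\Omega_{22}&=\log f+\delta^2E_2(\tau)w^2+O(w^4).
\end{align*}
\end{remark}

\begin{proposition}\label{Pchi}
Every point $(\tau,0,\chi)\in\DD^\chi_B$ has a $\Gamma_1$-invariant open
neighborhood which $F^\chi$ maps biholomorphically onto its image.
\end{proposition}

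\noindent\textbf{Proof.} The extended map is equivariant by continuity. The
relation $\chi=f/(1+f)^2$ shows that $f$ is injective and $f'\ne0$. By Proposition
\ref{Pdeg}, $F^\chi$ is therefore injective on the invariant set $w=0$, and there
\[
\frac{\partial(\Omega_{11},\Omega_{12},\Omega_{22})}{\partial(\tau,w,\chi)}
=\frac{\delta f'}{(2\pi i)^2f}\ne0 .
\]
Apply Lemma \ref{Linv}. $\qed$

\section{Comparing the $\epsilon$ and $\rho$ Parameters}\label{S6}

\begin{theorem}
Let $\tau\in\HH_1$ and $\chi\in B$, and put $2\pi i\tau'=\log f(\chi)$. Then
$(F^\epsilon)^{-1}\circ F^\chi$ is a $\Gamma_1$-equivariant biholomorphism between
$\Gamma_1$-invariant open neighborhoods of $(\tau,0,\chi)\in\DD^\chi_B$ and
$(\tau,\tau',0)\in\DD^\epsilon$.
\end{theorem}

\noindent\textbf{Proof.} Both points have period matrix $\diag(\tau,\tau')$. The
neighborhoods in Propositions \ref{Peps} and \ref{Pchi} are mapped biholomorphically
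and equivariantly onto $\Gamma_1$-invariant open neighborhoods of this matrix. Take
the two preimages of their intersection. $\qed$

\section{Appendix}

We show that the condition $2|\rho|^{1/2}<m_\tau$ cannot be omitted from
(\ref{Drho}). Take $\tau=is$ and $w=-\pi s$ with $s>0$, so that
$\dist(w,\Lambda_\tau)=\pi s$. Suppose that Theorem \ref{Trho} held whenever
$0<2|\rho|^{1/2}<\dist(w,\Lambda_\tau)$. Then $h(\rho)=-2\pi i\Omega_{11}$ would be
holomorphic with positive real part on $|\rho|<(\pi s/2)^2$, and
\[
h(\rho)=2\pi s+2\rho-2\big(P_2(\tau,w)+E_2(\tau)\big)\rho^2+O(\rho^3).
\]
Carath\'eodory's coefficient inequality for functions of positive real part
\cite{P} would give
\[
2\,|P_2(\tau,w)+E_2(\tau)|\le 2h(0)\,(\pi s/2)^{-4}.
\]
As $s\to\infty$ the right side tends to $0$. But $E_2(\tau)\to-\frac1{12}$, while
\[
P_2(\tau,w)=\sum_{n\in\ZZ}\frac{q^{n+1/2}}{(1-q^{n+1/2})^2}\longrightarrow0 .
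\]
So the left side tends to $\frac16$, a contradiction.

\end{document}
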